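# Conductivity of percolating and dense random stick networks: A uniform law for all junction-to-stick conductance ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean conductivity of two-dimensional random stick networks is studied analytically, from below the percolation threshold to arbitrarily high density $n$. We prove that, up to universal constant factors, it equals a purely geometric function divided by $1/G_j+n/G_s$, where $G_j$ and $G_s$ are the junction and stick conductances. The bounds are uniform in the density, the system size and the conductance ratio. The critical conductivity exponents, if they exist, are therefore the same for every ratio, including perfect junctions and perfect sticks. We also extend the empirical model of Žeželj and Stanković to a sequence of models with $m$ parallel branches. Their relative error is $O(1/m)$ over the whole parameter range, and $O(2^{-\sqrt{m/2}})$ on any bounded density range, the threshold included. Junction resistances that depend on the local geometry are treated as well.

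## I. INTRODUCTION

Films of carbon nanotubes and metal nanowires serve as transparent electrodes and transistor channels, and are commonly modeled as random networks of widthless sticks [1]. Their resistance comes from the sticks and from the junctions between them. Processing can change the balance between the two by orders of magnitude. A conductivity model must therefore cover all junction-to-stick conductance ratios as well as all densities.

Close to the threshold $n_c\approx5.637$ [2], percolation theory suggests $\sigma\sim(n-n_c)^t$ with $t\approx1.3$ [3,4]. At higher densities the fitted exponent depends on which resistance dominates [5]. Simulations by Li and Zhang [6] indicated that the critical exponent itself does not depend on the ratio. Žeželj and Stanković [7] summarized their Monte Carlo data for systems of size $L$, in units of the stick length, by

$$\sigma=a\,\frac{(n-n_c)^t+cL^{-t/\nu}}{b\,n^{t-1}/G_s+(n+n_c)^{t-2}/G_j},\tag{1}$$

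where $\nu=4/3$ and $a,b,c$ are fitted. Benda *et al.* [8] gave further numerical support to the underlying assumption that the stick and junction resistances add in series.

Later analytical work has used effective-medium [9] and mean-field [10,11] approximations. They are intended for densities well above $n_c$, and the effective-medium error can be large even there [12]. Rigorous homogenization theory gives the infinite-size limit for a broad class of random networks [13], but not its critical behavior. The known criteria for universality of $t$ concern bond conductances drawn independently of the connectivity [14]. In a stick network the same geometry sets both. A stick may have any number of contacts and a segment may be arbitrarily short, so the two kinds of resistance cannot be compared link by link. To our knowledge, there has been no proof that the junction-dominated and stick-dominated networks share an exponent, and no error bound for a conductivity model near $n_c$.

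In this paper we prove both. The main step is to show that the current does not concentrate in atypical neighborhoods, however close the system is to the threshold. It follows that the dependence on $G_j/G_s$ in Eq. (1) is correct up to a universal factor, and that Eq. (1) has the form of the first member of a uniformly convergent sequence of models. No scaling hypothesis is used.

## II. MODEL AND METHOD

The sticks have unit length and independent uniform orientations. Their centers form a Poisson process of density $n$ in the square $[0,L]^2$. The electrodes are the lines $x=0$ and $x=L$, held at potentials 1 and 0. The other two sides are free. This is the model of Ref. [7], with a Poisson number of sticks in place of a fixed number. Throughout, $L\ge2$ and $n\ge1$. This range contains the threshold, since a stick crosses $2n/\pi$ others on average and hence $n_c\ge\pi/2$.

Write $R_s=1/G_s$, $R_j=1/G_j$ and $R_{\max}=\max(R_s,R_j)$. Each stick has a node at either end and wherever it crosses another stick or an electrode. Nodes on an electrode are *pinned* to its potential. There are two kinds of *links*:

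- A segment joins consecutive nodes of a stick and has resistance $R_s$ times its length.
- A junction joins the two nodes at a crossing and has resistance $R_j$.

A link *belongs* to the sticks that carry its ends. Almost surely every node has at most three links, and no pinned node has a junction.

For a realization $\omega$, let $u$ be the potential, set to zero on clusters that touch no electrode. Let $I_e$ be the current in a link $e$ of resistance $R_e$. The conductance $G(\omega)$ equals the dissipated power $\sum_eR_eI_e^2$. The conductivity is the mean $\sigma=\langle G\rangle$, with the cases $R_s=0$ and $R_j=0$ defined as monotone limits. We write $\sigma(R_s,R_j)$ when $n$ and $L$ are fixed, and put

$$\Phi(n,L)=\sigma(0,1).$$

Thus $\Phi$ is the conductivity for perfect sticks and unit junctions. It depends on the geometry alone.

We use the Dirichlet and Thomson principles [15],

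$$G=\min_f\sum_e\frac{(\nabla_ef)^2}{R_e}=\max_\theta\Big[2I(\theta)-\sum_eR_e\theta_e^2\Big].\tag{2}$$

Here $f$ takes the electrode values at pinned nodes, and $\nabla_ef$ is its drop along $e$. The currents $\theta$ are conserved at unpinned nodes, and $I(\theta)$ is the net current leaving the left electrode. In particular, $G$ is homogeneous of degree $-1$ in the resistances, and $\partial G/\partial R_e=-I_e^2$.

Let $Df(v)$ be the net current that a potential $f$ drives out of the node $v$. If $f$ vanishes at all pinned nodes, then every link satisfies

$$\frac{|\nabla_ef|}{R_e}\le\sum_{v\ \rm unpinned}|Df(v)|.\tag{3}$$

To see this, suppose $\nabla_ef\ne0$. Let $v$ be an end of $e$ with the larger $|f|$, and change the sign of $f$ if needed so that $f(v)>0$. Sum $Df$ over the set $\{f\ge f(v)\}$, which has no pinned node. The result is the total current on the links leaving this set. All these currents are positive, and one of them is the current in $e$. The same argument applied to $u$ gives $|I_e|\le G$.

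We divide the square into $\ell\times\ell$ equal *blocks*, where $\ell=\lfloor L\rfloor$, so their side lies in $[1,2)$. For a block $Q$, let $B_r=B_r(Q)$ consist of the blocks within $r$ steps of $Q$, diagonal steps allowed. If $2r+1\ge\ell$, let $B_r$ be the whole square instead. We say that a stick is *in* a set of blocks if its center is. Then:

- $B_r$ has at most $(2r+1)^2$ blocks, and a given block lies in $B_r(Q)$ for at most $(2r+1)^2$ choices of $Q$.
- A stick that crosses a stick in $B_r$ is in $B_{r+1}$.
- If sticks in $B_r$ touch both electrodes, then $B_r$ is the whole square.

Each block is divided further into $16\times16$ *cells*, of side in $[1/16,1/8)$. A stick is *flat* if it is within $\pi/8$ of horizontal, and *steep* if it is within $\pi/8$ of vertical. The mean number $\lambda$ of flat (or steep) sticks in a cell is at least $n/1024$. A *wiring* of a set of blocks is a set of one flat and one steep stick in each of its cells, that is, 512 sticks per block.

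Two sticks at an angle $\alpha$ cross whenever their centers are closer than $\frac12\sin\alpha$. Since $\sqrt5/8<\frac12\sin(\pi/4)$, a flat and a steep stick in the same or edge-adjacent cells cross. So a wiring of an edge-connected set of blocks is connected. Since $\sqrt2/8<\frac12\sin(\pi/8)$, every stick in the set crosses one of the two wiring sticks of its own cell. Finally, a wiring touches an electrode whenever one of its blocks borders that electrode.

## III. RESULTS AND DISCUSSION

Our first result determines the dependence on the two conductances up to a constant.

**Theorem 1.** *There is a universal constant $K$ such that, for all $n\ge1$, all $L\ge2$, and all $R_s,R_j\ge0$ not both zero,*

$$\frac1K\,\frac{\Phi(n,L)}{R_j+nR_s}\le\sigma\le K\,\frac{\Phi(n,L)}{R_j+nR_s}.\tag{4}$$

It is enough to prove this for positive resistances and pass to the limit. We treat dense networks first, and then the percolating regime, where the difficulty lies.

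*Dense networks.* Insert in Eq. (2) the potential $1-x/L$, truncated to $[0,1]$. It has no drop across junctions and gives $\sigma\le n/R_s$.

Next give each stick a constant potential that depends on the abscissa $x$ of its center. Take it to be 1 for $x\le1/2$, 0 for $x\ge L-1/2$, and linear in between. Each junction has a drop of at most $1/(L-1)$, and the mean number of junctions is at most $n^2L^2/\pi$. Hence $\sigma\le4n^2/(\pi R_j)$. Together the two bounds give

$$\sigma\le\frac{4n^2}{R_j+nR_s}.\tag{5}$$

For the lower bound we use the standard argument of disjoint crossings [16]. A block fails to contain a wiring with probability at most $\epsilon=512e^{-n/1024}$, independently of the other blocks. Suppose that the wired blocks form fewer than $\ell/2$ disjoint left-right crossings. By Menger's theorem and planar duality, there is then a self-avoiding top-bottom path of blocks, diagonal steps allowed, with fewer than $\ell/2$ wired blocks. This has probability at most $\sum_{h\ge\ell}\ell\,8^h2^h\epsilon^{h/2}$. Fix $n_1$ so large that at $n=n_1$ this is at most $1/2$ for every $\ell\ge2$.

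For $R_s=R_j=1$, a crossing of $h_i$ wired blocks contains a conducting path of resistance at most $1024h_i$. Disjoint crossings use different sticks, and $\sum_ih_i\le\ell^2$. By the Cauchy–Schwarz inequality, $\ell/2$ or more of them have total conductance at least $2^{-12}$. Therefore $\sigma(1,1)\ge2^{-13}$ at density $n_1$.

For $n\ge n_1$, retain each stick with probability $p=n_1/n$ and use the original $u$ as a trial potential. A segment survives with probability $p$ and a junction with probability $p^2$. If the thinned network is given resistances $pR_s$ and $p^2R_j$, its mean trial power is thus at most $G(\omega)$. It follows that

$$\sigma(n,L;R_s,R_j)\ge\sigma(n_1,L;pR_s,p^2R_j)\ge\frac{2^{-13}\,n^2}{n_1^2\,(R_j+nR_s)}.\tag{6}$$

Equations (5) and (6) confirm the high-density scaling expected in Refs. [7,10]. At $R_s=0$ they show that $\Phi$ is of order $n^2$. This proves Theorem 1 for $n\ge n_1$.

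*Percolating networks.* Near $n_c$ we cannot thin the network or repair all its irregular places, because a change at positive density moves the system relative to the threshold. Instead we modify one neighborhood at a time and estimate a derivative, following the strategy of Aizenman and Grimmett for connection probabilities [17]. This requires a way to compare currents before and after the modification.

Let $J(Q)$ be the largest $|I_e|$ among the links belonging to sticks in the block $Q$, or zero if there are none. Let $P(\omega;B)$ be the power dissipated in the sticks in $B$ and in the junctions between them.

**Lemma 1.** *Let $R_{\max}=1$. Split $\omega$ into the sticks $\omega_{\rm in}$ in $B_r(Q)$ and the rest, $\omega_{\rm out}$. Let $Y$ be a wiring of $B_{r+1}$ in general position, and put $\omega'=\omega_{\rm out}\cup Y$. If $N$ sticks of $\omega\cup Y$ are in $B_{r+4}$, then the currents of $\omega$ satisfy*

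$$J(Q)^2\le6000\,N^9P(\omega';B_{r+4}).\tag{7}$$

*Proof.* Let $u'$ and $I'_e$ be the potential and currents of $\omega'$, and put $P'=P(\omega';B_{r+4})$. Let $\mathcal A$ consist of the sticks of $\omega_{\rm out}$ that are in $B_{r+1}$ or cross $Y$. They are all in $B_{r+2}$, and $\mathcal A\cup Y$ is connected. Both $\omega_{\rm in}$ and $Y$ meet $\omega_{\rm out}$ only on $\mathcal A$.

We first find a cut around $\mathcal A$ that contains no very small resistance. For a node $v$ of the network $\omega_{\rm out}$, let $d(v)$ be the least resistance of a path from $v$ to $\mathcal A$ in that network. Suppose $d(v)<1$. If $R_j=1$, the path has no junction, so $v$ lies on $\mathcal A$. If $R_s=1$, the path has length less than 1. In either case $v$ is within distance 1 of $\mathcal A$, so every stick through $v$ is in $B_{r+4}$.

There are at most $N(N-1)+3N\le2N^2$ such nodes. Hence, with $\delta=1/(3N^2)$, some interval $(d_0,d_0+\delta)\subset(0,1)$ contains no value of $d$. Put $U=\{v:d(v)\le d_0\}$, and call the links of $\omega_{\rm out}$ that leave $U$ *cut links*. There are at most $6N^2$ of them. Each has resistance at least $\delta$ and contributes to $P'$, so it carries a current $|I'_e|\le\sqrt{P'/\delta}$.

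Let $Z$ consist of $U$ and all nodes of $\omega$ on $\mathcal A\cup\omega_{\rm in}$. Let $Z'$ consist of $U$ and all nodes of $\omega'$ on $\mathcal A\cup Y$. Outside these sets the two networks are identical, and both sets are attached to the outside by the cut links only.

Any two nodes of $Z'$ are joined by a path of resistance at most $2N+1\le3N$, made of links that contribute to $P'$. By the Cauchy–Schwarz inequality, the values of $u'$ on $Z'$ differ by at most

$$\eta=\sqrt{3NP'}.$$

If $Z$ touches an electrode, so does $Z'$. Indeed, a stick of $\omega_{\rm in}$ can touch an electrode only if its block borders it, and then $Y$ touches it too.

Suppose first that $Z$ touches at most one electrode. Let $u_0$ be the potential of that electrode or, if there is none, any value of $u'$ on $Z'$. In both cases $u_0$ is a value of $u'$ on $Z'$. On the network $\omega$, define $w=u_0$ on $Z$ and $w=u'$ elsewhere. Then $u-w$ vanishes at pinned nodes, and $D(u-w)=-Dw$ at the others.

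At unpinned nodes, $Dw$ can be nonzero only at the ends of cut links. A cut link contributes at most $|I'_e|+\eta/\delta$ at its inner end. At its outer end, where $u'$ conserves current, it contributes at most $\eta/\delta$. Since $w$ is constant on the links belonging to sticks in $Q$, Eq. (3) gives

$$J(Q)\le6N^2\Big(\sqrt{P'/\delta}+2\eta/\delta\Big)\le42\sqrt3\,N^{9/2}\sqrt{P'},$$

which implies Eq. (7).

Suppose now that $Z$ touches both electrodes. Then $\eta\ge1$, and $B_{r+4}$ is the whole square, so $\omega$ has at most $N$ sticks. One of the two trial potentials used for Eq. (5) gives $G(\omega)\le N^2$. Hence $J(Q)^2\le N^4\le3N^5P'$. ∎

Averaging this comparison gives the central estimate. We write $\|W\|_q=\langle W^q\rangle^{1/q}$.

**Lemma 2.** *Fix $n_*$ and $q>1$. For each block $Q$, let $W(Q)\ge0$ depend only on the sticks in $B_4(Q)$. For all $1\le n\le n_*$, $L\ge2$ and $R_s,R_j>0$,*

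$$\Big\langle\sum_QW(Q)J(Q)^2\Big\rangle\le C(n_*,q)\,\max_Q\|W(Q)\|_q\,\frac{\sigma}{R_{\max}}.\tag{8}$$

The important point is that the right side is proportional to $\sigma$, however small $\sigma$ may be.

*Proof.* By homogeneity we may take $R_{\max}=1$. Below, $C$ denotes constants that depend only on $n_*$ and $q$, and not on the number $M\ge1$ chosen at the end.

Fix $Q$. For $k\ge1$, call the ring $B_{4k+4}\setminus B_{4k}$ *good* if it contains at most $Mk^2$ sticks. Let $\kappa$ be the index of the first good ring. It is finite because the rings are eventually empty. This device is similar to the minimal radius of stochastic homogenization [18].

On the event $\kappa=k$, apply Lemma 1 with $r=4k$. Choose the sticks of $Y$ independently of $\omega$ and of each other, uniformly in their cells and angular ranges. Let $N_{\rm in}$ be the number of sticks in $B_{4k}$, and put $V=Mk^2+|Y|$. Then $|Y|\le Ck^2$ and $N\le N_{\rm in}+V$. Also $N_{\rm in}\ge M(k-1)^2$, because the previous ring, if there is one, is not good. Since $\omega_{\rm in}$ and $\omega_{\rm out}$ are independent,

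$$\big\langle WJ^2\,\mathbf 1_{\kappa=k}\big\rangle\le6000\,T_{\rm in}T_{\rm out},\tag{9}$$

where

$$T_{\rm in}=\big\langle W\,(N_{\rm in}+V)^9\,\mathbf 1_{N_{\rm in}\ge M(k-1)^2}\big\rangle,\qquad T_{\rm out}=\big\langle F(\omega_{\rm out}\cup Y)\big\rangle.$$

Here $F(\omega)=P(\omega;B_{4k+4})$ if $\omega$ has at most $V$ sticks in $B_{4k+4}$, and $F(\omega)=0$ otherwise.

In $T_{\rm in}$, bound the indicator by $e^{8N_{\rm in}-8M(k-1)^2}$, and bound $(N_{\rm in}+V)^9$ by $V^9e^{9N_{\rm in}}$. The variable $N_{\rm in}$ is Poisson with mean at most $Ck^2$. Hölder's inequality, with $1/q+1/q'=1$, gives

$$T_{\rm in}\le\|W\|_qV^9e^{-8M(k-1)^2}\,\|e^{17N_{\rm in}}\|_{q'}\le\|W\|_qV^9e^{Ck^2-8M(k-1)^2}.\tag{10}$$

For $T_{\rm out}$, note that $B_{4k}$ is empty with probability at least $e^{-Ck^2}$, independently of $\omega_{\rm out}$. Thus $T_{\rm out}\le e^{Ck^2}\langle F(\omega\cup Y)\rangle$. Let $N_i$ count the sticks of $\omega$ in the cell and angular range of the $i$th stick of $Y$. These classes are disjoint, and each has mean occupation $\lambda\ge2^{-10}$. The multivariate Mecke identity for Poisson processes [19] then reads

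$$\langle F(\omega\cup Y)\rangle=\lambda^{-|Y|}\Big\langle F(\omega)\prod_iN_i\Big\rangle.$$

Wherever $F\ne0$ we have $\prod_iN_i\le e^{\sum_iN_i}\le e^V$. Therefore

$$T_{\rm out}\le e^{(C+M)k^2}\langle P(\omega;B_{4k+4})\rangle.\tag{11}$$

Now sum over $Q$. Each link is counted at most $(8k+9)^2$ times, so $\sum_Q\langle P(\omega;B_{4k+4}(Q))\rangle\le(8k+9)^2\sigma$. By Eqs. (9)–(11), the left side of Eq. (8) is at most $\sigma\max_Q\|W(Q)\|_q$ times

$$6000\sum_{k\ge1}(8k+9)^2\big[(M+C)k^2\big]^9\,e^{(C+M)k^2-8M(k-1)^2}.$$

For $k\ge2$ we have $8(k-1)^2\ge2k^2$. With $M=C+1$ the exponent is then at most $-k^2$, and the series converges. ∎

To finish the proof of Theorem 1, let $W(Q)$ be the number of links belonging to sticks in $Q$. It is bounded by a polynomial in the number of sticks in $B_1(Q)$, so all its moments are bounded for $n\le n_*$. Segments have length at most 1, and $\partial G/\partial R_e=-I_e^2$. Lemma 2 thus gives

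$$0\le-\frac{\partial\ln\sigma}{\partial R_s}\le\frac{K_*}{R_{\max}},\qquad0\le-\frac{\partial\ln\sigma}{\partial R_j}\le\frac{K_*}{R_{\max}},\tag{12}$$

where $K_*$ depends only on $n_*$. Integrate the first inequality from $(R_s,R_j)=(0,1)$ to $(1,1)$, and the second from $(1,1)$ to $(1,0)$. By homogeneity,

$$e^{-K_*}\Phi\le R_{\max}\,\sigma\le e^{K_*}\Phi$$

for every ratio. Take $n_*=n_1$. Since $R_{\max}\le R_j+nR_s\le(1+n_1)R_{\max}$, this proves Eq. (4) for $n\le n_1$ and completes the proof of Theorem 1.

*Conductivity exponents.* Equation (4) survives the limit $L\to\infty$, whether taken as an upper limit, as a lower limit or along a sequence of sizes. Suppose that, for one value of $G_j/G_s\in[0,\infty]$, the infinite-size conductivity is $(n-n_c)^{t+o(1)}$ as $n\downarrow n_c$. Then the same holds, with the same $t$, for every value. The same is true of a finite-size law $\sigma(n_c,L)=L^{-t/\nu+o(1)}$, and of any logarithmic correction. This establishes the independence of the ratio suggested by the simulations of Refs. [6,7].

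The theorem also limits how much a fitted exponent can vary. Let $\bar t$ be the slope of $\ln\sigma$ against $\ln(n-n_c)$ between two densities $n_c<n_a<n_b\le2n_c$. It is the logarithmic average of the local exponent $t(n)$ studied in Ref. [7]. For every size and ratio, Eq. (4) gives

$$\big|\bar t(R_s,R_j)-\bar t(0,1)\big|\le\frac{\ln(2K^2)}{\ln[(n_b-n_c)/(n_a-n_c)]}.\tag{13}$$

The dependence on the ratio therefore disappears as the fitting window extends toward $n_c$.

*A convergent conductivity model.* Consider $m$ parallel branches, each made of a stick part and a junction part in series:

$$\sigma_m=\Phi(n,L)\sum_{i=1}^m\frac{w_i}{1/G_j+z_i\,n/G_s}.\tag{14}$$

Equation (1) has the form of a single branch, with $z_1=b(1+n_c/n)^{2-t}$. For $n\ge n_c$ this $z_1$ lies between two positive constants. By Theorem 1, Eq. (1) is thus correct within a constant factor for all ratios if and only if it is so for one. With more branches, the constant factor can be brought arbitrarily close to 1.

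**Theorem 2.** *For all $m\ge1$, $n\ge1$ and $L\ge2$ there are $w_i\ge0$ and $z_i>0$, independent of $G_s$ and $G_j$, such that for every conductance ratio*

$$|\sigma_m/\sigma-1|\le2K(K+1)/m.\tag{15}$$

*For $n\le n_*$ they can instead be chosen so that*

$$|\sigma_m/\sigma-1|\le C(n_*)\,2^{-\sqrt{m/2}}.\tag{16}$$

*Proof.* We start from the spectral representation familiar from two-component composites [20]. In the maximum of Eq. (2), the power is $R_sA(\theta)+R_jB(\theta)$, where $A$ and $B$ are nonnegative quadratic forms with positive definite sum. Choose a basis of currents $\theta_k$ that diagonalizes both. Then

$$G=\sum_k\frac{I(\theta_k)^2}{R_sA(\theta_k)+R_jB(\theta_k)}.$$

No stick touches both electrodes, so a current with $I(\theta)\ne0$ must use both segments and junctions. Every nonzero term therefore has $A,B>0$. Averaging gives a probability measure $\mu$ on $(0,\infty)$, depending on $n$ and $L$, such that

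$$\sigma=\Phi\int\frac{d\mu(z)}{R_j+zR},\qquad R=nR_s.\tag{17}$$

Theorem 1 at $R_j=0$ gives $\int z^{-1}d\mu\le K$. So the measure $d\tilde\mu=(1+1/z)\,d\mu$ has mass at most $K+1$, and

$$\frac\sigma\Phi=\int g\,d\tilde\mu,\qquad\frac1{g(z)}=R_j+R+\frac{R_j}z+zR.$$

The function $1/g$ is convex and at least $R_j+R$. Hence the total variation of $g$ is at most $2/(R_j+R)$.

Cut $\tilde\mu$ into $m$ consecutive pieces of equal mass, splitting atoms if necessary. Move each piece to a point of its support. The result has the form (14), and the integral changes by at most $2(K+1)/[m(R_j+R)]$. Dividing by the lower bound in Eq. (4) gives Eq. (15).

Now let $n\le n_*$. Insert Eq. (17) in Eq. (12), letting $R_s\to0$ in the first inequality and $R_j\to0$ in the second. Monotone convergence gives

$$\int z\,d\mu\le K_*,\qquad\int z^{-2}d\mu\le n_*KK_*.\tag{18}$$

Put $h=\lfloor\sqrt{m/2}\rfloor$. We may assume $h\ge1$, since Eq. (15) covers $m=1$. We have $R_j+zR\ge\min(1,z)(R_j+R)$. By Eqs. (18) and (4), discarding the part of $\mu$ outside $[2^{-h},2^h)$ causes a relative error of at most $C(n_*)2^{-h}$.

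On each of the remaining $2h$ dyadic intervals, replace $\mu$ by its $h$-point Gauss quadrature. This has positive weights, has its nodes in the interval, and is exact for polynomials of degree $2h-1$ [21]. If $\mu$ has at most $h$ support points in the interval, leave it unchanged.

Let $z_0$ be the midpoint of the interval and $f(z)=1/(R_j+zR)$. The Taylor polynomial of $f$ of degree $2h-1$ at $z_0$ equals $(1-y^{2h})f(z)$, where $y=R(z-z_0)/(R_j+z_0R)$ and $|y|\le1/3$. The relative quadrature error is therefore at most $9^{-h}/(1-9^{-h})$. At most $2h^2\le m$ branches are used, and Eq. (16) follows. ∎

The representation (17) alone would not give such a result. A self-dual two-phase film also has a spectral representation, but its conductivity $\sqrt{\sigma_1\sigma_2}$ [22] cannot be approximated with uniformly small relative error by finitely many branches. Equations (4) and (18) rule out this behavior for stick networks.

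Equation (17) also settles the status of the series law of Refs. [7,8] when it is calibrated on the two limiting cases. The integrand is concave in $1/z$. Jensen's inequality and Theorem 1 give

$$\frac{R_j}{\sigma(0,1)}+\frac{R_s}{\sigma(1,0)}\le\frac1\sigma\le K^2\Big[\frac{R_j}{\sigma(0,1)}+\frac{R_s}{\sigma(1,0)}\Big].\tag{19}$$

*Nonuniform resistances.* Real junctions are not identical. Multiply each $R_e$ by a factor $\rho_e>0$, which may depend on the sticks centered within distance 2 of the link and on independent random marks. Let $\sigma_\rho$ be the resulting mean conductivity.

**Theorem 3.** *Let $1\le n\le n_*$ and $R_s,R_j>0$. Suppose that, for some $q>1$, the sum of $\rho_e^q+\rho_e^{-q}$ over the links belonging to sticks centered in any square of side 2 has mean at most $A_0$. Then $\sigma/K'\le\sigma_\rho\le K'\sigma$, where $K'$ depends only on $n_*$, $q$ and $A_0$.*

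*Proof.* Let $W(Q)$ be the sum of $\rho_e+\rho_e^{-1}$ over the links belonging to sticks in $Q$, averaged over the marks. The number of these links has bounded moments of all orders. By Hölder's inequality, $\|W(Q)\|_{q_1}$ is bounded for $q_1=(1+q)/2$. Since $R_e\le R_{\max}$, Lemma 2 shows that the currents of the unmodified network satisfy

$$\Big\langle\sum_e\rho_e^{\pm1}R_eI_e^2\Big\rangle\le K'\sigma.$$

Apply Eq. (2) to the modified network. The trial potential $u$ gives $\sigma_\rho\le K'\sigma$. The trial currents $I_e/K'$ give $\sigma_\rho\ge2\sigma/K'-\sigma/K'=\sigma/K'$. ∎

For example, a junction resistance inversely proportional to the overlap area of two wires has $\rho_e=\sin\alpha$, where $\alpha$ is the crossing angle. The density of crossing angles is proportional to $\sin\alpha$, so the hypothesis holds for any $q<2$. Such junctions leave the critical exponents unchanged. Theorem 3 is consistent with the criteria of Ref. [14], which attribute nonuniversal exponents to heavy-tailed resistances, and it allows the resistances to be correlated with the connectivity.

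## IV. CONCLUSIONS

We have proved that the mean conductivity of a random stick network lies within a universal factor of $\Phi(n,L)/(1/G_j+n/G_s)$. This holds below, at and above the percolation threshold, for every size $L\ge2$ and every conductance ratio. Networks with perfect junctions and networks with perfect sticks therefore have the same critical behavior, and so do networks with moderately nonuniform resistances. The single-branch form of the earlier empirical model extends to a sequence of models whose relative error tends to zero uniformly over the same parameter range.

The constants produced by the proof are very large, and we have not tried to optimize them. The weights in Eq. (14) are determined by the measure $\mu$ and are not given in closed form. We have also not proved that $t$ exists, computed it, or derived the numerator of Eq. (1). Our results reduce these questions about critical behavior, for all conductance ratios at once, to the single geometric function $\Phi(n,L)$.
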